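\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\Hi}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\BH}{{\sf B}(\mathcal{H})}
\newcommand{\Ext}{\mathcal{E}(\omega_A)}

\begin{document}

\begin{center}
{\Large Quantum fields, closed timelike curves and convexity:\\[6pt]
The approximate D-CTC condition by a separation argument}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
{\bf Abstract} Tolksdorf and Verch proved that Deutsch's consistency
condition for closed timelike curves (the D-CTC condition) can be met to any
precision in quantum field theory on globally hyperbolic spacetimes, provided
that normal states of the two subsystems always have a joint normal
extension. Their proof builds a chain of states and averages it. We give a
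proof of a few lines which needs no such construction. If the result failed,
the interaction would raise the expectation value of one fixed observable by
a fixed amount in every admissible state, and this is impossible near the top
of its spectrum. The same argument applies directly whenever one of the two
local algebras is a factor, with no appeal to the split property or to a
theorem on joint extensions.

\section{Introduction}

In Deutsch's model of a quantum process near a closed timelike curve
\cite{Deutsch}, two systems $A$ and $B$ interact through a unitary operator
$U$. The initial state of $A$ is prescribed, and $B$ has to leave the
interaction in the state in which it entered. Deutsch showed that this demand
can always be met in finite dimensions.

Tolksdorf and Verch \cite{TV} carried the question over to local quantum
physics \cite{Haag}. There the systems are the von Neumann algebras $\N_A$ and
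$\N_B$ of two acausally related spacetime regions, acting on a Hilbert space
$\Hi$. Given a unitary $U\in\BH$ and a normal state $\omega_A$ on $\N_A$, one
asks for a normal state $\tilde\omega$ on $\BH$ with
\begin{equation}\label{DC}
 \tilde\omega({\bf a})=\omega_A({\bf a})\quad({\bf a}\in\N_A),\qquad
 \tilde\omega(U^*{\bf b}U)=\tilde\omega({\bf b})\quad({\bf b}\in\N_B).
\end{equation}
Their main result \cite[Prop.~3.3]{TV}, singled out as such in \cite{Verch},
assumes that normal states of $\N_A$ and $\N_B$ can always be jointly
extended. It asserts that the first equation can then be satisfied exactly,
and the second up to an arbitrarily small error in norm. Hence approximate
solutions exist on spacetimes without any closed timelike curve.

The proof in \cite{TV} adapts that of Deutsch. It selects a sequence of joint
extensions recursively, so that each has the $B$-output of its predecessor as
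its $B$-input. It then forms Ces\`aro means and bounds their error by a
telescoping sum. We know of no other proof of this result. The report
\cite{Verch} refers back to it, and \cite{TV2} carries Deutsch's method over
to classical systems. The fixed point theorems of Brouwer and
Schauder--Tychonoff give exact solutions in finite dimensions, or under an
added compactness assumption \cite{TW}. They are not available here: the
normal states do not form a compact set, and the hypothesis supplies no
continuous rule for choosing an extension.

Our results are the following.
\\[6pt]
(I) We prove the theorem of \cite{TV} in full by looking at a single
observable in a single state. The recursion, the means and the error estimate
all disappear.
\\[6pt]
(II) The proof only requires that $B$ can be prepared near the top of the
spectrum of a given observable while $A$ is in the state $\omega_A$. This
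follows at once from the Schlieder property, which is automatic for factors.
For type III algebras on a separable Hilbert space, we show that the Schlieder
property is also necessary.
\\[6pt]
The idea of replacing a fixed point construction by a separation argument is
not ours. Werner \cite{Werner} proves the Markov--Kakutani theorem in this
way, and Hart and Schmeidler \cite{HS} use linear duality in place of a fixed
point theorem in game theory. What we add is the application to \eqref{DC},
where there is neither a compact set nor a self-map, and the resulting
reduction of the hypothesis to one observable at a time.

Section 2 fixes the setting and Section 3 contains the proofs of (I) and (II).
After the Conclusion in Section 4, an Appendix gives short proofs of the two
negative results of \cite{TV}.

\section{Local algebras and their states}

\subsection{Normal states and separation}

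Throughout, $\N_A$ and $\N_B$ are mutually commuting von Neumann algebras on a
Hilbert space $\Hi$. In the application they are the local algebras $\N(O_A)$
and $\N(O_B)$, but no further property of the spacetime or of the field theory
enters the main argument.

A functional on a von Neumann algebra is {\it normal} if it has the form
${\rm Tr}(\varrho\,\cdot\,)$ with $\varrho$ of trace class. For a normal
state, $\varrho$ can be taken to be a density matrix. Given a normal state
$\omega_A$ on $\N_A$, we write $\Ext$ for the set of normal states on $\BH$
that restrict to $\omega_A$. This set is convex and non-empty.

The proof of (I) uses two textbook facts.
\begin{itemize}
\item[(A)] The normal functionals on a von Neumann algebra $\N$ form a Banach
space $\N_*$ under the norm
$\|\mu\|=\sup\{|\mu({\bf b})|:{\bf b}\in\N,\ \|{\bf b}\|\le1\}$. Every
continuous linear functional on $\N_*$ is evaluation at an element of $\N$
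\cite[Prop.~2.4.18]{BR}.
\item[(B)] (Hahn--Banach) If $0$ is not in the closure of a non-empty convex
subset $K$ of a normed space, there is a continuous linear functional whose
real part is at least $1$ on $K$ \cite[Thm.~3.4]{Rudin}.
\end{itemize}

\subsection{Extension of states and Schlieder property}

As in \cite{TV}, ${\rm NEx}(\varphi_A,\varphi_B)$ denotes the set of normal
states on $\BH$ that restrict to the normal states $\varphi_A$ on $\N_A$ and
$\varphi_B$ on $\N_B$. The split property ensures that these sets are all
non-empty; see \cite{Summers}.

The pair $\N_A,\N_B$ has the {\it Schlieder property} \cite{Schlieder} if
${\bf ef}\ne0$ for all non-zero projections ${\bf e}\in\N_A$ and
${\bf f}\in\N_B$. It holds if all the sets ${\rm NEx}(\varphi_A,\varphi_B)$
are non-empty, since a joint extension of states with
$\varphi_A({\bf e})=\varphi_B({\bf f})=1$ has the value $1$ on ${\bf ef}$.

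It also holds if one of the algebras, say $\N_A$, is a factor. We recall the
classical argument. For ${\bf f}\neq0$, the closed span of $\N_A'{\bf f}\Hi$
is non-zero and invariant under both $\N_A$ and $\N_A'$, so it equals $\Hi$.
If ${\bf ef}=0$, then ${\bf e}$ annihilates this span, and so ${\bf e}=0$.

\section{The approximate D-CTC condition}

We begin with \cite[Prop.~3.3]{TV}, with its hypothesis and conclusion
unchanged.

\begin{proposition}\label{main}
Assume that ${\rm NEx}(\varphi_A,\varphi_B)\ne\emptyset$ for all normal states
$\varphi_A$ on $\N_A$ and $\varphi_B$ on $\N_B$. Then for every normal state
$\omega_A$ on $\N_A$, every unitary $U\in\BH$ and all $\varepsilon,R>0$, there
is a state $\tilde\omega\in\Ext$ with
\[
 |\tilde\omega(U^*{\bf b}U)-\tilde\omega({\bf b})|<\varepsilon
 \qquad({\bf b}\in\N_B,\ \|{\bf b}\|\le R).
\]
\end{proposition}
{\it Proof.} The functionals
${\bf b}\mapsto\varphi(U^*{\bf b}U)-\varphi({\bf b})$, with $\varphi\in\Ext$,
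form a convex subset of $(\N_B)_*$. The claim is that $0$ lies in its norm
closure. If it does not, (A) and (B) give some ${\bf b}\in\N_B$, selfadjoint
after passing to its real part, such that
\begin{equation}\label{raise}
 \varphi(U^*{\bf b}U)\ge\varphi({\bf b})+1
 \qquad\text{for all }\varphi\in\Ext .
\end{equation}
Let $m=\max{\rm spec}({\bf b})$. Take a vector state $\varphi_B$ on $\N_B$
with $\varphi_B({\bf b})>m-1$, and take
$\varphi\in{\rm NEx}(\omega_A,\varphi_B)$. Then \eqref{raise} gives
$\varphi(U^*{\bf b}U)>m$, which contradicts $U^*{\bf b}U\le m{\bf 1}$.
\hfill$\Box$
\\[8pt]
It is remarked in \cite{TV} that under the split property $\tilde\omega$ can
be chosen without entanglement between $A$ and $B$. This follows here as well.
The states in $\Ext$ satisfying
$\varphi({\bf ab})=\omega_A({\bf a})\varphi({\bf b})$ for all
${\bf a}\in\N_A$, ${\bf b}\in\N_B$ form a convex set, and the split property
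provides such a state for each $\varphi_B$. The proof therefore applies to
this smaller set.

The averaging proof has to extend whichever states the dynamics produces on
$\N_B$. The proof above only needs some $\varphi\in\Ext$ with
$\varphi({\bf b})>m-1$, and the rest of its $B$-marginal is irrelevant. Such a
state is much easier to find than a joint extension of two prescribed states,
as the next result shows.

\begin{proposition}\label{sharp}
{\rm (a)} The conclusion of Prop.~\ref{main} holds if $\N_A,\N_B$ have the
Schlieder property. In particular, it holds if one of them is a factor.
\\[4pt]
{\rm (b)} Let $\Hi$ be separable, and let every non-zero projection in $\N_B$
have infinite rank, as is the case if $\N_B$ is of type III. If the Schlieder
property fails, there are a normal state $\omega_A$, a unitary $U$ and a
projection ${\bf f}\in\N_B$ such that $\varphi({\bf f})=0$ and
$\varphi(U^*{\bf f}U)=1$ for all $\varphi\in\Ext$.
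\end{proposition}
For (a) we use one more textbook fact \cite[Secs.~II.3, III.3]{Takesaki}.
\begin{itemize}
\item[(C)] If ${\bf p}$ is a projection in $\N'$, then
$\{{\bf a}|_{{\bf p}\Hi}:{\bf a}\in\N\}$ is a von Neumann algebra on
${\bf p}\Hi$. A $*$-isomorphism between von Neumann algebras carries normal
states to normal states.
\end{itemize}
{\it Proof.} (a) Let ${\bf b}$ and $m$ be as in the preceding proof, and let
${\bf p}\in\N_B$ be the spectral projection of ${\bf b}$ for
$[m-\frac12,m]$. It is non-zero. The $*$-homomorphism
${\bf a}\mapsto{\bf a}|_{{\bf p}\Hi}$ is injective on $\N_A$: if
${\bf ap}=0$, then the projection ${\bf e}\in\N_A$ onto
$(\ker{\bf a})^\perp$ satisfies ${\bf ep}=0$, so ${\bf e}=0$. By (C),
$\omega_A$ is given by a density matrix supported in ${\bf p}\Hi$. This
density matrix defines a state $\varphi\in\Ext$ with
$\varphi({\bf b})\ge m-\frac12$, and \eqref{raise} is contradicted as before.
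\\[4pt]
(b) Choose non-zero projections ${\bf e}\in\N_A$ and ${\bf f}\in\N_B$ with
${\bf ef}=0$. The spaces ${\bf e}\Hi$ and ${\bf f}\Hi$ are orthogonal, and
$\dim{\bf e}\Hi\le\dim{\bf f}\Hi$. So there is a unitary $U$ which exchanges
${\bf e}\Hi$ with a closed subspace of ${\bf f}\Hi$. Then
$U^*{\bf f}U\ge{\bf e}$, while ${\bf f}\le{\bf 1}-{\bf e}$. Any normal state
$\omega_A$ with $\omega_A({\bf e})=1$ has the required property.
\hfill$\Box$
\\[8pt]
On a separable Hilbert space, (a) can also be deduced from known results. The
theorems of Roos \cite{Roos} and of Florig and Summers \cite{FS} together show
that the Schlieder property implies the hypothesis of Prop.~\ref{main}. The
direct proof makes both theorems unnecessary for the D-CTC problem.

Finally, the error $\varepsilon$ cannot be removed. The reason is the familiar
absence of invariant density matrices for a shift (cf.\ \cite{TW}). Suppose
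that $\N_B$ is properly infinite, for instance of type III. Then it contains
mutually orthogonal, mutually equivalent projections ${\bf p}_n$,
$n\in\mathbb{Z}$, with sum ${\bf 1}$ \cite[Sec.~V.1]{Takesaki}. Adding up
partial isometries from ${\bf p}_n$ to ${\bf p}_{n+1}$ gives a unitary
$U\in\N_B$ with $U^*{\bf p}_{n+1}U={\bf p}_n$. For a normal solution of
\eqref{DC}, the numbers $\tilde\omega({\bf p}_n)$ would all be equal and would
sum to $1$, which is impossible.

\section{Conclusion}

The D-CTC condition is approximately solvable because no interaction can raise
an observable above its largest value. Apart from convexity, the only input is
that fixing the state of $A$ does not prevent $B$ from approaching that value.
For commuting factors this is always so, whatever the spacetime, and even if
the two regions touch. This supports the view taken in \cite{TV} that
approximate solvability is no evidence of closed timelike curves.

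Our argument proves existence only, and it relies on the Hahn--Banach theorem.
If an explicit approximate solution is wanted, the averaging method of
\cite{Deutsch,TV} remains the way to obtain one.

\section{Appendix}

For completeness we treat the two negative results of \cite{TV}. Nothing above
depends on them.

The first, \cite[Prop.~3.1]{TV}, concerns a stationary spacetime whose time
shifts $\vartheta_s$ are implemented by a strongly continuous unitary group,
$V_s\N(O)V_s^*=\N(\vartheta_sO)$. The timelike tube property is assumed: for
every non-empty region $O$, the algebras $\N(\vartheta_sO)$,
$s\in\mathbb{R}$, generate $\BH$. A normal state $\omega$ is {\it analytic} if
for all ${\bf a}_1,\dots,{\bf a}_n\in\BH$ the function
$\omega(V_{t_1}{\bf a}_1\cdots V_{t_n}{\bf a}_nV_{-t_{n+1}})$ is the boundary
value of a function analytic in $\mathbb{R}^{n+1}+i(0,\lambda)^{n+1}$ for some
$\lambda>0$. We understand boundary values as locally uniform limits when the
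imaginary part tends to $0$ along a ray.

\begin{proposition}
If $\tilde\omega$ and $\tilde\omega(U^*\cdot U)$ are analytic and agree on
$\N(O_B)$, then they agree on $\BH$.
\end{proposition}
{\it Proof.} This is the Reeh--Schlieder argument, as in \cite{TV}, carried
out in one complex variable. Let $\delta$ be the difference of the two states.
Choose a non-empty region $O$ with $\vartheta_sO\subset O_B$ for small $|s|$.
For ${\bf a}_1,\dots,{\bf a}_n\in\N(O)$ and $t\in\mathbb{R}^n$, put
$s_k=t_1+\dots+t_k$ and
\[
 F(t)=\delta(V_{t_1}{\bf a}_1\cdots V_{t_n}{\bf a}_nV_{-s_n})
     =\delta\big((V_{s_1}{\bf a}_1V_{s_1}^*)\cdots(V_{s_n}{\bf a}_nV_{s_n}^*)\big).
\]
Then $F$ vanishes near $0$. For $v\in(0,\infty)^n$, the function
$x\mapsto F(t+xv)$ is the continuous boundary value of a function analytic in
a strip. By Schwarz reflection, it vanishes identically if it vanishes on an
interval. Taking $t=0$ gives $F=0$ on $(0,\infty)^n$. For arbitrary $t$, the
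point $t+xv$ lies in that cone for all large $x$, so $F(t)=0$. Thus $\delta$
vanishes on the $*$-algebra generated by the $\N(\vartheta_sO)$. This algebra
is $\sigma$-weakly dense in $\BH$ and $\delta$ is normal, so $\delta=0$.
\hfill$\Box$
\\[8pt]
The second result is \cite[Prop.~3.2]{TV}. Its hypotheses imply those below,
with $\N_C=\N(O_C)$. The inequality \eqref{corr} is the first of the two
estimates by which \cite{TV} defines comparable correlations.

\begin{proposition}
Let $\N_C$ be a von Neumann algebra commuting with $\N_B$ and with the unitary
$U$. Let $\psi$ be a unit vector with $\N_C\psi$ dense in $\Hi$, and put
$\tilde\omega=\langle\psi,\cdot\,\psi\rangle$. Assume that
$\tilde\omega(U^*{\bf b}U)=\tilde\omega({\bf b})$ on $\N_B$ and that, for some
$q\ge0$,
\begin{equation}\label{corr}
 |\tilde\omega(U^*{\bf b}^*{\bf c}U)-(q+1)\tilde\omega({\bf b}^*{\bf c})|
 \le\frac q2\big(\tilde\omega({\bf b}^*{\bf b})+\tilde\omega({\bf c}^*{\bf c})\big)
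 \qquad({\bf b}\in\N_B,\ {\bf c}\in\N_C).
\end{equation}
Then $U\in\N_B'$.
\end{proposition}
{\it Proof.} Fix ${\bf b}\in\N_B$ and put $\xi={\bf b}\psi$ and
$\eta=U^*{\bf b}U\psi$. The invariance assumption gives $\|\eta\|=\|\xi\|$.
The left side of \eqref{corr} equals
$|\langle\eta-(q+1)\xi,{\bf c}\psi\rangle|$. Letting ${\bf c}\psi$ tend to
$\xi$, we obtain $|\langle\eta,\xi\rangle-(q+1)\|\xi\|^2|\le q\|\xi\|^2$.
Hence ${\rm Re}\langle\eta,\xi\rangle\ge\|\xi\|^2$, which forces $\eta=\xi$.
So $U^*{\bf b}U-{\bf b}$ annihilates $\psi$. Since it commutes with $\N_C$, it
annihilates the dense set $\N_C\psi$, and is therefore zero.
\hfill$\Box$

\end{document}
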